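\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\title{Permutation stability does not imply\\ Hilbert--Schmidt stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheor{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{qu}[thm]{Question}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\IRS}{IRS}

\begin{document}

\maketitle

\begin{abstract}
In \cite{BradRF} Bradford controlled the finite quotients of a finitely generated group by assembling it from alternating groups of prime degree which locally resemble a lamplighter group. We iterate this device to construct a finitely generated amenable group $G$ which is stable in permutations but is not Hilbert--Schmidt stable. The direct product $G\times C_2$ is not stable in permutations, so permutation stability is not a commensurability invariant. Both groups are subgroup separable.
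\end{abstract}

\section{Introduction}

Let $G$ be a quotient of a free group $F$ with finite basis $S$. A sequence of homomorphisms $\rho_n:F\to\Sym(X_n)$, with $X_n$ finite, is an \emph{almost-action} of $G$ if, for every relation $r$ of $G$, the proportion of points moved by $\rho_n(r)$ tends to zero. The group $G$ is \emph{permutation stable} if every almost-action can be turned into a sequence of actions of $G$ by changing each $\rho_n(s)$, $s\in S$, at $o(|X_n|)$ points \cite{GleRiv,ArzPau}. Replacing symmetric groups by unitary groups, and the proportion of points by the normalized Hilbert--Schmidt norm, gives the notion of a \emph{Hilbert--Schmidt stable} group. Neither property depends on the presentation.

For amenable groups the two theories have developed in parallel. Becker, Lubotzky and Thom \cite{BLT} characterized permutation stability in terms of invariant random subgroups, and Hadwin and Shulman \cite{HadShu} characterized Hilbert--Schmidt stability in terms of characters. Lamplighter groups have both properties \cite{LevLub1,LevVig}. So do the groups of B.H. Neumann \cite{LevLub2,DLV} and the generalized B.H. Neumann groups of \cite{BradRF}, by \cite{DLV,BradStab}; see \cite{AtaLev} for a linear analogue. There are also residually finite amenable groups which are not permutation stable \cite{BLT}, or not Hilbert--Schmidt stable \cite{Eck}.

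It is a basic question whether one property implies the other. In one direction the answer is known to be negative: the non-amenable group $F_2\times\mathbb{Z}$ is Hilbert--Schmidt stable \cite{HadShu} but not permutation stable \cite{Ioa}. To our knowledge the other direction has remained open, with or without amenability. We settle it.

\begin{thm}[Theorem \ref{HSRestated}]\label{MainHS}
There exists a finitely generated amenable group $G$ which is permutation stable but not Hilbert--Schmidt stable.
\end{thm}

A second basic question is whether permutation stability passes from a subgroup of finite index to the whole group. Even for virtually free groups this requires a substantial argument, due to Lazarovich and Levit \cite{LazLev}. Ioana \cite{Ioa} showed that permutation stability is not preserved by direct products, but his examples have two infinite factors, one of them non-amenable. The group of Theorem \ref{MainHS} loses its stability on multiplication by a group of order two.

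\begin{thm}[Theorem \ref{ProdRestated}]\label{MainProd}
If $\Lambda$ is a finitely generated group with a subgroup of index two, then $G\times\Lambda$ is not permutation stable. In particular $G\times C_2$, $G\times\mathbb{Z}$ and $G\times G$ are not permutation stable, and permutation stability is not a commensurability invariant.
\end{thm}

A group is \emph{subgroup separable} (or \emph{LERF}) if each of its finitely generated subgroups is an intersection of subgroups of finite index. In such a group every subgroup can be approximated by subgroups of finite index, and the question whether amenable LERF groups must be permutation stable goes back to \cite{BLT}. The same example answers it.

\begin{thm}[Theorem \ref{LERFRestated}]\label{MainLERF}
The group $G\times C_2$ is amenable and subgroup separable, but is neither permutation stable nor Hilbert--Schmidt stable.
\end{thm}

All three theorems come from one involution $z\in G$. It is central and nontrivial in an infinite quotient of $G$, yet in every finite quotient it is a product of two of its conjugates. The first fact yields almost-representations sending $z$ to $-I$, and the second keeps genuine representations away from them. The difficulty is to impose such a restriction on all finite quotients while retaining enough of them for permutation stability.

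For this we use the idea of Bradford's paper \cite{BradRF} on residual finiteness growth, which builds on \cite{Neum,BoRaSewa}. There a long cycle of prime length, together with a permutation of small support, generates an alternating group by Jordan's theorem. This alternating group is invisible at small scales, and its simplicity constrains the finite quotients of the diagonal product. We replace the long cycle by a long cyclic cover of an arbitrary finite action, and find that alternating actions can imitate any large transitive action (Proposition \ref{AltProp}).

In \cite{BradRF} the alternating groups are finite normal subgroups of the final group. For us a finite normal subgroup would obstruct the next round of approximation, so we remove these after each round (Proposition \ref{RadicalProp}). The group $G$ is then obtained as a direct limit of HNN extensions of finite groups, as are the amenable examples of Ol'shanskii, Osin and Sapir \cite{OOS}. No classification of its invariant random subgroups is needed.

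\subsection*{Notation}

Groups act on sets on the left. For a finite set $X$ and $g,h\in\Sym(X)$, we write $d(g,h)$ for the proportion of points at which $g$ and $h$ differ. This is a bi-invariant metric.

Throughout, $A=\SL_2(5)$. We use only that $A$ is finite and perfect, and has a central involution $z$ acting as $-I$ in a unitary representation on $\mathbb{C}^2$. Put
\[
\Gamma_0=A\ast\langle t\rangle ,
\]
with $t$ of infinite order, and let $F$ be the free group on the set $S=A\cup\{t\}$. A \emph{marked group} is a quotient of $\Gamma_0$, and quotient maps between marked groups are understood to respect $A$ and $t$. In a marked group $H$, let $A_i$ be the image of $t^iAt^{-i}$, and set
\[
N(H)=\langle A_i:i\in\mathbb{Z}\rangle,\qquad B_k(H)=\langle A_0,\ldots,A_k\rangle,\qquad B_{-1}(H)=1 .
\]

\section{Preliminaries}

\subsection{Invariant random subgroups}

Let $\IRS(F)$ be the set of conjugation-invariant Borel probability measures on the space of subgroups of $F$. It is convex, compact and metrizable in the weak-$\ast$ topology, and we fix a compatible metric. Convergence means convergence of the probabilities that a given finite set of words lies in the random subgroup.

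For a marked group $H$, the measures concentrated on subgroups containing $\ker(F\to H)$ form a closed face $\IRS(H)$ of $\IRS(F)$. Its extreme points are called \emph{ergodic}. For a finite $F$-set $Y$, let $\mu_Y$ be the law of the stabilizer of a uniformly random point of $Y$. A measure in $\IRS(H)$ is \emph{co-sofic in $H$} if it lies in the closed convex hull of the $\mu_Y$, where $Y$ runs over the finite $H$-sets.

\begin{thm}[Becker--Lubotzky--Thom \cite{BLT}]\label{BLTThm}
A finitely generated amenable group $H$ is permutation stable if and only if every element of $\IRS(H)$ is co-sofic in $H$.
\end{thm}

\begin{thm}[Lazarovich--Levit \cite{LazLev}]\label{LLThm}
Finitely generated virtually free groups are permutation stable.
\end{thm}

The following consequence is essentially contained in \cite{BLT}.

\begin{lem}\label{TransLem}
Let $H$ be an amenable quotient of a virtually free marked group $\Gamma$. Every ergodic $\mu\in\IRS(H)$ is a limit of measures $\mu_{Y_j}$, where the $Y_j$ are finite transitive $\Gamma$-sets.
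\end{lem}

\begin{proof}
By \cite{AGV}, $\mu$ is the law of a point stabilizer in a probability measure preserving action of $H$. By \cite{OrnWei}, the orbit relation of this action is, off a null set, an increasing union of Borel equivalence relations $\mathcal{E}_n$ with finite classes. Each $s\in S$ induces a partial bijection of each class of $\mathcal{E}_n$. Extend it, in a Borel manner, to a permutation of the class. We obtain measure preserving actions of $F$ with finite orbits, whose generators agree with the original ones outside sets of measure tending to zero. Their stabilizer laws converge to $\mu$, and are countable convex combinations of measures $\mu_X$ with $X$ finite. Taking disjoint unions, we find finite $F$-sets $X_n$ with $\mu_{X_n}\to\mu$.

Every relation of $\Gamma$ lies in $\mu$-almost every subgroup, so the $X_n$ form an almost-action of $\Gamma$. By Theorem \ref{LLThm} we may turn them into $\Gamma$-sets by changes at $o(|X_n|)$ points, and this does not affect the limit. Hence $\mu$ lies in the closed convex hull of the $\mu_Y$ with $Y$ a finite transitive $\Gamma$-set. It is an extreme point of that hull, being extreme in $\IRS(F)$. By Milman's converse to the Krein--Milman theorem, it lies in the closure of the set of these $\mu_Y$.
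\end{proof}

\subsection{Alternating groups}

\begin{thm}[Jordan; see Section 3.3 of \cite{DixMor}]\label{JordanThm}
For every $s$ there exists $n_0$ with the following property. If a primitive permutation group of finite degree $n\geq n_0$ contains a nontrivial element moving at most $s$ points, then it contains $\Alt(n)$.
\end{thm}

By a \emph{product of alternating groups} we mean a finite, possibly empty, direct product of alternating groups of degrees at least $5$. These factors are simple and nonabelian. Hence the class of such products is closed under quotients and under finite subdirect products.

\begin{lem}\label{KleinLem}
Let $P$ be a product of alternating groups, and let $x\in P$ satisfy $x^2=1$. Then $x=x'x''$, where $x'$ and $x''$ are commuting conjugates of $x$ in $P$.
\end{lem}

\begin{proof}
We may assume that $P=\Alt(n)$. Then $x$ is a product of disjoint permutations of the form $(a\,b)(c\,d)$. Let $u$ be the product of the corresponding $3$-cycles $(b\,c\,d)$, and take $x'=uxu^{-1}$ and $x''=u^2xu^{-2}$. On each set $\{a,b,c,d\}$, the permutations $x,x',x''$ are the three involutions of the Klein four-group.
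\end{proof}

\begin{defn}
A finite $\Gamma_0$-set $Y$ is \emph{alternating} if $|Y|\geq5$ and the image of $N(\Gamma_0)$ in $\Sym(Y)$ is $\Alt(Y)$.
\end{defn}

\subsection{A lamplighter group with centre}

Let $W$ be the quotient of the restricted wreath product $A\wr\langle t\rangle$ obtained by identifying all the involutions $t^izt^{-i}$. This is a marked group, $N(W)$ is the central product of the groups $A_i$, and $z$ is a central involution of $W$.

\begin{lem}\label{WLem}
\begin{itemize}
\item[(i)] No proper subgroup of finite index in $N(W)$ is normal in $W$.
\item[(ii)] There are unitary representations $\sigma_m$ of $\Gamma_0$, with finite images, such that $\sigma_m(z)=-I$ and every relation of $W$ holds in $\sigma_m$ for all sufficiently large $m$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $M\leq N(W)$ has finite index and is normal in $W$, then some $t^m$ with $m\geq1$ acts trivially on $N(W)/M$. The commuting subgroups $A_0$ and $A_m$ then have the same image in $N(W)/M$. This image is abelian and perfect, hence trivial, so $M=N(W)$.

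(ii) Let $A$ act on the first factor of $(\mathbb{C}^2)^{\otimes m}$, and let $t$ permute the factors cyclically. The image is a quotient of $A\wr C_m$. A relation of $W$ is a word in the $A_i$ with $|i|\leq r$, for some $r$. If $m>2r$, then these groups act on distinct tensor factors and each $t^izt^{-i}$ acts as $-I$, so the relation holds.
\end{proof}

Call a marked group $H$ \emph{tame} if it has $W$ as a quotient and every $B_k(H)$ is finite. In this case $N(H)$ is infinite and locally finite, and $H/N(H)\cong\mathbb{Z}$. In particular $H$ is amenable and not virtually cyclic.

\begin{lem}\label{DiagLem}
Let $\mathcal{Y}$ be a finite family of alternating sets, and let $D$ be the image of $\Gamma_0$ in $W\times\prod_{Y\in\mathcal{Y}}\Sym(Y)$. Then $D$ is tame, and the image of $N(D)$ in any finite quotient of $D$ is a product of alternating groups.
\end{lem}

\begin{proof}
Tameness is clear. The image $P$ of $N(D)$ in $\prod_Y\Alt(Y)$ is a subdirect product, so it is a product of alternating groups. The kernel of $N(D)\to P$ has the form $M\times1$, where $M$ has finite index in $N(W)$ and is normal in $W$. By Lemma \ref{WLem}(i), $M=N(W)$. By the same lemma, every homomorphism from $D$ to a finite group kills $N(W)\times1$. The image of $N(D)$ is therefore a quotient of $P$.
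\end{proof}

\subsection{HNN extensions of finite groups}

We refer to \cite{Serre} for Bass--Serre theory.

\begin{defn}
A marked group $\Gamma$ is a \emph{stage} of depth $k\geq0$ if, writing $B=B_k(\Gamma)$ and $C=B_{k-1}(\Gamma)$, the following hold:
\begin{itemize}
\item[(S1)] $W$ is a quotient of $\Gamma$;
\item[(S2)] $B$ is finite, and $\Gamma$ is the HNN extension of $B$ with stable letter $t$ and associated subgroups $C$ and $tCt^{-1}$;
\item[(S3)] $C$ contains no nontrivial normal subgroup of $\Gamma$.
\end{itemize}
\end{defn}

For example, $\Gamma_0$ is a stage of depth $0$. A stage is virtually free, so it is residually finite and, by \cite{Hall}, subgroup separable. Also $[B:C]\geq2$, because $B_{k-1}(W)\neq B_k(W)$.

For a tame group $D$, let $D[k]$ be the quotient of $\Gamma_0$ by the normal closure of $\ker\big(B_k(\Gamma_0)\to D\big)$.

\begin{lem}\label{TruncLem}
Let $D$ be tame.
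\begin{itemize}
\item[(i)] The kernels of the maps $\Gamma_0\to D[k]$ increase with $k$, and their union is the kernel of $\Gamma_0\to D$.
\item[(ii)] If $D$ is a quotient of a stage $\Gamma$ of depth at most $k$, then $D[k]$ is a quotient of $\Gamma$.
\item[(iii)] If $D$ has no nontrivial finite normal subgroup, then $D[k]$ is a stage of depth $k$.
\end{itemize}
\end{lem}

\begin{proof}
An element of $\ker(\Gamma_0\to D)$ has exponent sum zero in $t$, so it is conjugate into some $B_k(\Gamma_0)$. This gives (i). In (ii), the kernel of $\Gamma_0\to\Gamma$ is normally generated by elements of $B_k(\Gamma_0)$, by (S2), and these are trivial in $D$.

For (iii), the group $D[k]$ is presented by the finite group $B_k(D)$, the letter $t$, and the relations saying that $t$ conjugates $B_{k-1}(D)$ as it does in $D$. This is (S2), and (S1) is clear. A normal subgroup of $D[k]$ contained in $B_k(D)$ maps isomorphically onto a finite normal subgroup of $D$, which gives (S3).
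\end{proof}

Let $\Gamma$ be a stage and $Y$ a $\Gamma$-set. We define a directed graph $\mathcal{G}(Y)$. Its vertices are the $B$-orbits in $Y$, its edges are the $C$-orbits, and the edge $Cy$ runs from $By$ to $Bty$. The set $Y$ is transitive if and only if $\mathcal{G}(Y)$ is connected. When $Y=\Gamma$, this graph is the Bass--Serre tree.

If $\delta\in\Sym(Y)$ commutes with $C$, then we obtain a new $\Gamma$-set $Y^\delta$ by keeping the action of $B$ and letting $t$ act as $t\delta$. Indeed $t\delta$ conjugates $C$ exactly as $t$ does.

\begin{lem}\label{MergeLem}
\begin{itemize}
\item[(i)] If $Y$ is finite and transitive, then $\mathcal{G}(Y)$ stays connected when any one edge is deleted.
\item[(ii)] Let $Y_1$ and $Y_2$ be finite transitive $\Gamma$-sets, and let $e_1\subseteq Y_1$ and $e_2\subseteq Y_2$ be isomorphic $C$-orbits. Let $\delta$ be the involution of $Y_1\sqcup Y_2$ which exchanges $e_1$ and $e_2$ by a $C$-isomorphism and fixes all other points. Then $(Y_1\sqcup Y_2)^\delta$ is transitive.
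\end{itemize}
\end{lem}

\begin{proof}
The permutation $t$ carries as many points into any subset of $Y$ as out of it. So a set of vertices with an outgoing edge also has an incoming edge, and conversely. This proves (i). In (ii), the two graphs remain connected after deleting $e_1$ and $e_2$, and the two new edges join them to each other.
\end{proof}

We refer to the operation in (ii) as \emph{merging}. It does not change the action of $B$, and it changes the action of $t$ only at points of $e_1\cup e_2$.

\section{Proofs of main results}

\subsection{Alternating actions of a stage}

In this subsection and the next, $\Gamma$ is a fixed stage with subgroups $C\leq B$ as above. We first build the piece which plays the part of the permutation of small support in \cite{BradRF}.

\begin{lem}\label{GadgetLem}
For every $n\geq1$ there is a finite transitive $\Gamma$-set $Z$ such that $|Z|\equiv1 \pmod n$, the group $B$ acts faithfully on $Z$, and $Z$ contains a $C$-orbit isomorphic to $C/J$ for every $J\leq C$.
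\end{lem}

\begin{proof}
By (S3), every nontrivial element of $C$ has a conjugate outside $C$. Since $\Gamma$ is residually finite, it has a finite quotient $Q$ in which $B$ embeds and in which this remains true.

List the subgroups of $C$ in nondecreasing order of size as $J_1=1,J_2,\ldots,J_s$. The transitive $\Gamma$-set $Q/J_i$ contains the $C$-orbit $C/J_i$. If $i>1$, then $qJ_iq^{-1}\not\leq C$ for some $q\in Q$. The stabilizer in $C$ of the point $qJ_i$ is then smaller than $J_i$, so it equals $J_h$ for some $h<i$. We may therefore start with $Q/J_1$ and merge in $Q/J_2,\ldots,Q/J_s$ one after another. The resulting transitive set contains $C$-orbits of every type, and $B$ acts faithfully on it.

Finally let $\Gamma$ act on $\mathbb{Z}/\ell$, with $B$ acting trivially and $t$ adding $1$. Merge this set in as well, along points fixed by $C$, choosing $\ell\geq1$ so that the congruence holds.
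\end{proof}

\begin{propn}\label{AltProp}
Let $Y$ be a finite transitive $\Gamma$-set, and let $e\subseteq Y$ be a $C$-orbit. There is a finite set $Z$ such that, for infinitely many $m$, the set
\[
Y'=(Y\times\mathbb{Z}/m)\sqcup Z
\]
carries an alternating action of $\Gamma$ in which $B$ acts faithfully and
\begin{equation}\label{LocalEq}
a(y,i)=(ay,i)\quad(a\in A,\ y\in Y),\qquad t(y,i)=(ty,i)\quad(y\in Y\setminus e).
\end{equation}
\end{propn}

\begin{proof}
Take $Z$ from Lemma \ref{GadgetLem}, with $n=|Y|$. By Dirichlet's theorem, $q=m|Y|+|Z|$ is prime for infinitely many $m$, and we consider only such $m$.

Let $\Gamma$ act on $Y\times\mathbb{Z}/m$ through the first coordinate. Define $\delta(y,i)=(y,i+1)$ for $y\in e$, with $\delta$ fixing all other points, and put $Y_m=(Y\times\mathbb{Z}/m)^\delta$. By Lemma \ref{MergeLem}(i), $Y_m$ is transitive. Let $Y'$ be obtained by merging $Y_m$ with $Z$ along $e\times\{0\}$ and an isomorphic $C$-orbit of $Z$. Then (\ref{LocalEq}) holds and $B$ acts faithfully. The image $P$ of $\Gamma$ in $\Sym(Y')$ is transitive of prime degree $q$, hence primitive. It is not soluble, since it contains $A$.

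Let $K$ be the kernel of the action of $\Gamma$ on $Y$. Fix a finite generating set of $K$, and a finite set $R$ of words representing the commutators of these generators. These choices do not depend on $m$. An element of $K$ acts on $Y_m$ by a map of the form $(y,i)\mapsto(y,i+c(y))$. Such maps commute, so every $w\in R$ acts trivially on $Y_m$.

A word $w$ sends a point of $Y\times\mathbb{Z}/m$ to the same place in $Y'$ as in $Y_m$, unless the path it traces from that point in $Y_m$ meets $e\times\{0\}$. Hence each $w\in R$ moves at most
\[
(|w|+1)|C|+|Z|
\]
points of $Y'$. This bound is independent of $m$.

We claim that if $q>|Y|!$, then some $w\in R$ acts nontrivially on $Y'$. Otherwise the image of $K$ is an abelian normal subgroup of $P$. Its index is at most $|Y|!<q\leq|P|$, so it is nontrivial. By primitivity it is transitive, hence regular of order $q$. Then $P$ embeds in the soluble group $\AGL_1(q)$, a contradiction.

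By Theorem \ref{JordanThm}, $P\geq\Alt(Y')$ once $m$ is large. The image of $N(\Gamma)$ is a nontrivial normal subgroup of $P$ generated by perfect groups, so it equals $\Alt(Y')$.
\end{proof}

\begin{coroll}\label{AltCoroll}
\begin{itemize}
\item[(i)] Let $Y_j$ be finite transitive $\Gamma$-sets with $|Y_j|\to\infty$ and $\mu_{Y_j}\to\mu$. Then there are alternating $\Gamma$-sets $Y_j'$ with $\mu_{Y_j'}\to\mu$.
\item[(ii)] Let $L\leq\Gamma$ be finitely generated and of infinite index, and let $h\in\Gamma\setminus L$. Then some alternating $\Gamma$-set has a point fixed by $L$ and moved by $h$.
\end{itemize}
\end{coroll}

\begin{proof}
In the setting of Proposition \ref{AltProp}, (\ref{LocalEq}) shows that $w(y,i)=(wy,i)$ whenever the path traced by the word $w$ from $y$ in $Y$ avoids $e$. For a given $w$, this fails for at most $(|w|+1)|C|$ points $y$.

For (i), apply the proposition to $Y_j$, with any $e$, and with $m$ so large that $|Z|/|Y'|\leq1/j$. For any finite set of words, the proportions of points of $Y_j$ and of $Y_j'$ fixed by all of them then differ by $o(1)$.

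For (ii), fix words representing $h$ and finitely many generators of $L$. Since $\Gamma$ is subgroup separable and $L$ has infinite index, there are subgroups $L'\geq L$ of arbitrarily large finite index with $h\notin L'$. Take $Y=\Gamma/L'$ and $y=L'$. If the index is large enough, then some $C$-orbit $e$ is avoided by the paths traced from $y$ by all our words. The point $(y,0)$ of $Y'$ is then as required.
\end{proof}

For free groups, a result like (ii) was proved by Wilton \cite{Wil}.

\subsection{Removing finite normal subgroups}

The next result is a variant of the theorem of Auslander and Lyndon \cite{AusLyn} that relation modules are faithful.

\begin{propn}\label{RadicalProp}
Let $D$ be a tame quotient of $\Gamma$ in which $B$ embeds, and let $p$ be a prime. Put $K=\ker(\Gamma\to D)$ and $D'=\Gamma/[K,K]K^p$. Then $D'$ is tame and has no nontrivial finite normal subgroup.
\end{propn}

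\begin{proof}
The kernel $V$ of $D'\to D$ is an elementary abelian $p$-group. So each $B_k(D')$ is finitely generated and locally finite, hence finite, and $D'$ is tame.

Let $\mathcal{G}=\mathcal{G}(D)$, where $\Gamma$ acts on $D$ by left multiplication. Right multiplication gives an action of $D$ on $\mathcal{G}$, with finite stabilizers, which is transitive on vertices and on edges. Since $K$ meets no conjugate of $B$, it acts freely on the Bass--Serre tree, and the quotient is $\mathcal{G}$. Thus $V$ is identified, as a $D$-module, with $H_1(\mathcal{G};\mathbb{Z}/p)$. We view this as a space of finitely supported functions on the edges.

We claim that $\mathcal{G}$ stays connected when any two edges are deleted. The group $D$ is infinite, amenable and not virtually cyclic, so it has one end by Stallings' theorem, and so does $\mathcal{G}$. If the claim failed, there would therefore be a finite component $U$ after the deletion. The exponent sum of $t$ defines a height on the vertices, which increases by $1$ along each edge. Every vertex has $[B:C]\geq2$ outgoing edges and equally many incoming ones. The outgoing edges at a highest vertex of $U$ leave $U$, and the incoming edges at a lowest vertex enter $U$ from outside. So at least four edges were deleted, a contradiction.

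Now let $M$ be a finite normal subgroup of $D'$. The union of the supports of the elements of $M\cap V$ is a finite $D$-invariant set of edges, hence empty. So $M\cap V=1$. It follows that $M$ centralizes $V$, and that $M$ is isomorphic to its image $\overline{M}$ in $D$.

Suppose that some element of $\overline{M}$ sends an edge $e$ to an edge $e'\neq e$. By the claim, there is a simple cycle which contains $e$ but not $e'$. Its class in $V$ is not fixed by that element, a contradiction. Hence $\overline{M}$ fixes every edge, so it lies in the image of $C$.

Let $M_0\leq C$ be the subgroup of $\Gamma$ corresponding to $\overline{M}$. For $g\in B\cup\{t\}$, the subgroups $M_0$ and $gM_0g^{-1}$ both lie in $B$ and have the same image in $D$, so they are equal. Thus $M_0$ is normal in $\Gamma$. By (S3) it is trivial, and so is $M$.
\end{proof}

\subsection{Construction of the example}

\begin{thm}\label{MainTech}
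There exists a tame marked group $G$ such that:
\begin{itemize}
\item[(a)] the image of $N(G)$ in every finite quotient of $G$ is a product of alternating groups;
\item[(b)] every element of $\IRS(G)$ is co-sofic in $G$;
\item[(c)] $G$ is subgroup separable.
\end{itemize}
\end{thm}

\begin{proof}
Enumerate as $(L_n,h_n)_{n\geq0}$ all pairs consisting of a finitely generated subgroup and an element of $\Gamma_0$. We construct stages
\[
\Gamma_0\twoheadrightarrow\Gamma_1\twoheadrightarrow\Gamma_2\twoheadrightarrow\cdots
\]
of depths $0=k_0<k_1<\cdots$, and finite families $\emptyset=\mathcal{Y}_{-1}\subseteq\mathcal{Y}_0\subseteq\mathcal{Y}_1\subseteq\cdots$ of alternating sets. Suppose that $\Gamma_n$ and $\mathcal{Y}_{n-1}$ are given, and that the members of $\mathcal{Y}_{n-1}$ are $\Gamma_n$-sets.

\emph{Choice of $\mathcal{Y}_n$.} Add finitely many alternating $\Gamma_n$-sets to $\mathcal{Y}_{n-1}$ so that the resulting family $\mathcal{Y}_n$ has the following properties.
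\begin{itemize}
\item[(Y1)] The group $B_{k_n}(\Gamma_n)$ acts faithfully on some member of $\mathcal{Y}_n$.
\item[(Y2)] For every alternating $\Gamma_n$-set $Y'$ there exists $Y\in\mathcal{Y}_n$ such that $\mu_Y$ is within $2^{-n}$ of $\mu_{Y'}$.
\item[(Y3)] If the image of $L_n$ in $\Gamma_n$ has infinite index and does not contain the image of $h_n$, then some member of $\mathcal{Y}_n$ has a point fixed by $L_n$ and moved by $h_n$.
\end{itemize}
These are possible by Proposition \ref{AltProp}, by compactness of $\IRS(F)$, and by Corollary \ref{AltCoroll}(ii), respectively.

\emph{Choice of $\Gamma_{n+1}$.} Let $D_n$ be the image of $\Gamma_n$ in $W\times\prod_{Y\in\mathcal{Y}_n}\Sym(Y)$. It is tame by Lemma \ref{DiagLem}, and $B_{k_n}(\Gamma_n)$ embeds in it by (Y1). Apply Proposition \ref{RadicalProp} with a prime $p>n$. This gives a tame quotient $D_n'$ of $\Gamma_n$ with no nontrivial finite normal subgroup, which maps onto $D_n$ with kernel a $p$-group.

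There are only finitely many marked groups of order at most $n$. By Lemma \ref{TruncLem}(i), we may choose $k_{n+1}>k_n$ so large that each of them which is a quotient of $D_n'[k_{n+1}]$ is also a quotient of $D_n'$. Set $\Gamma_{n+1}=D_n'[k_{n+1}]$. By Lemma \ref{TruncLem}(ii) and (iii), this is a stage and a quotient of $\Gamma_n$. It maps onto $D_n$, so the members of $\mathcal{Y}_n$ are $\Gamma_{n+1}$-sets, and the induction continues. Since $p>n$, we also have:
\begin{equation}\label{SmallQuot}
\text{every quotient of $\Gamma_{n+1}$ of order at most $n$ is a quotient of $D_n$.}
\end{equation}

Let $G$ be the direct limit of the $\Gamma_n$. It has $W$ as a quotient, and each $B_{k_n}(G)$ is finite, so $G$ is tame. Every member of every $\mathcal{Y}_n$ is a $G$-set.

\emph{Proof of (a).} A quotient of $G$ of order $n$ is a quotient of $\Gamma_{n+1}$, and hence of $D_n$ by (\ref{SmallQuot}). Now apply Lemma \ref{DiagLem}.

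\emph{Proof of (b).} The co-sofic measures form a closed convex set, so by the Krein--Milman theorem it suffices to treat an ergodic $\mu\in\IRS(G)$. If $\mu=\mu_Y$ for a finite $F$-set $Y$, then $\ker(F\to G)$ fixes every point of $Y$, and we are done. Suppose that $\mu$ is not of this form, and fix $n$.

By Lemma \ref{TransLem}, $\mu=\lim_j\mu_{Y_j}$ for some finite transitive $\Gamma_n$-sets $Y_j$. There are only finitely many $F$-sets of each size, up to isomorphism, so $|Y_j|\to\infty$. By Corollary \ref{AltCoroll}(i), $\mu$ is a limit of measures $\mu_{Y'}$ with $Y'$ an alternating $\Gamma_n$-set. By (Y2), $\mu$ is within $2^{1-n}$ of $\mu_Y$ for some $Y\in\mathcal{Y}_n$. As $Y$ is a $G$-set and $n$ was arbitrary, $\mu$ is co-sofic in $G$.

\emph{Proof of (c).} Let $L\leq G$ be finitely generated and let $h\in G\setminus L$. We need a subgroup of finite index which contains $L$ but not $h$, so we may assume that $L$ has infinite index. Choose $n$ such that $(L_n,h_n)$ maps onto $(L,h)$. Then the hypothesis of (Y3) holds, and the stabilizer in $G$ of the point it provides is the required subgroup.
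\end{proof}

\begin{rmrk}
\normalfont
Taking $L=1$ in the proof of (c) shows that $G$ embeds in the product of the groups $\Sym(Y)$, over all $Y\in\bigcup_n\mathcal{Y}_n$. So $G$, like the groups of \cite{BradRF}, is a diagonal product of finite permutation groups containing the corresponding alternating groups.
\end{rmrk}

\subsection{Stability and instability}

From now on $G$ is the group of Theorem \ref{MainTech}.

\begin{propn}\label{GapProp}
\begin{itemize}
\item[(i)] For every homomorphism $\pi:G\to\GL_n(\mathbb{C})$, the fixed space of $\pi(z)$ has dimension at least $n/3$.
\item[(ii)] Let $\psi:G\to\Sym(X)$ be a homomorphism, with $X$ finite, and let $\lambda\in\Sym(X)$ commute with $\psi(G)$. Then $d(\psi(z),1)\leq2\,d(\psi(z),\lambda)$.
\end{itemize}
\end{propn}

\begin{proof}
(i) By Selberg's lemma, the finitely generated linear group $\pi(G)$ has a torsion-free normal subgroup of finite index. The torsion group $\pi(N(G))$ meets it trivially, and so maps injectively to a finite quotient of $G$. By Theorem \ref{MainTech}(a), $\pi(N(G))$ is a product of alternating groups.

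By Lemma \ref{KleinLem}, $x=\pi(z)$ is a product of two commuting conjugates $x'$ and $x''$. Diagonalize $x$, $x'$ and $x''$ simultaneously. Their eigenvalues are $\pm1$ and $x=x'x''$, so each basis vector is fixed by at least one of the three. Their fixed spaces have equal dimension, which is therefore at least $n/3$.

(ii) By Theorem \ref{MainTech}(a) and Lemma \ref{KleinLem}, $x=\psi(z)$ equals $x'x''$, where $x'$ and $x''$ are conjugates of $x$ in $\psi(G)$. Since $\lambda$ commutes with $\psi(G)$, we have $d(x',\lambda)=d(x'',\lambda)=d(x,\lambda)$. As $(x'')^2=1$,
\[
d(x,1)=d(x',x'')\leq 2\,d(x,\lambda). \qedhere
\]
\end{proof}

We can now deduce the theorems of the Introduction.

\begin{thm}\label{HSRestated}
The finitely generated amenable group $G$ is permutation stable but not Hilbert--Schmidt stable.
\end{thm}

\begin{proof}
Being tame, $G$ is amenable. It is permutation stable by Theorems \ref{BLTThm} and \ref{MainTech}(b).

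Every relation of $G$ is a relation of $W$, so it holds in the representation $\sigma_m$ of Lemma \ref{WLem}(ii) for all large $m$. If $G$ were Hilbert--Schmidt stable, there would be unitary representations $\pi_m$ of $G$, on the same spaces, with $\|\pi_m(z)-\sigma_m(z)\|_2\to0$ in the normalized Hilbert--Schmidt norm. But $\sigma_m(z)=-I$, and Proposition \ref{GapProp}(i) gives $\|\pi_m(z)+I\|_2^2\geq4/3$.
\end{proof}

\begin{thm}\label{ProdRestated}
If a finitely generated group $\Lambda$ has a subgroup of index two, then $G\times\Lambda$ is not permutation stable.
\end{thm}

\begin{proof}
Let $\varepsilon:\Lambda\to\{\pm1\}$ be surjective. Choose a finite generating set $T$ of $\Lambda$ containing an element $\lambda$ with $\varepsilon(\lambda)=-1$. Let $X_m$ be the finite group $\sigma_m(\Gamma_0)$, which contains $-I$. Let $s\in S$ act on $X_m$ by left multiplication by $\sigma_m(s)$, and let $u\in T$ act by multiplication by $\varepsilon(u)I$. Every relation of $G\times\Lambda$ holds exactly for large $m$, so this is an almost-action. In it, $z$ and $\lambda$ act by the same permutation, which has no fixed points.

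If $G\times\Lambda$ were permutation stable, there would be homomorphisms $\psi_m:G\times\Lambda\to\Sym(X_m)$ with
\[
d(\psi_m(z),1)\to1\qquad\text{and}\qquad d(\psi_m(z),\psi_m(\lambda))\to0 .
\]
This contradicts Proposition \ref{GapProp}(ii).
\end{proof}

The groups $C_2$, $\mathbb{Z}$ and $G$ all have subgroups of index two, and $G$ has index two in $G\times C_2$. So Theorem \ref{MainProd} follows.

\begin{thm}\label{LERFRestated}
The group $G\times C_2$ is amenable and subgroup separable, but is neither permutation stable nor Hilbert--Schmidt stable.
\end{thm}

\begin{proof}
Amenability and subgroup separability pass from a subgroup of finite index to the whole group, so the first assertion follows from Theorem \ref{MainTech}. Permutation stability fails by Theorem \ref{ProdRestated}. For Hilbert--Schmidt stability, repeat the proof of Theorem \ref{HSRestated}, with $C_2$ acting trivially in $\sigma_m$.
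\end{proof}

\begin{rmrk}
\normalfont
The bounds in Proposition \ref{GapProp} hold in every dimension and on every finite set. So the failures of stability above persist in the \emph{flexible} sense, where the dimension or the set may be enlarged by a factor $1+o(1)$. Moreover each relation of $G$ eventually holds exactly in $\sigma_m$. The proof of Theorem \ref{HSRestated} therefore also shows that $G$ is not stable with respect to the operator norm, nor with respect to the normalized rank metric over $\mathbb{C}$.
\end{rmrk}

\section{Final questions}

The group $G$ is not finitely presented. If it were, it would equal some $G[k]$, which is an HNN extension over proper subgroups and so is not amenable. Our method relies on the freedom to add relations indefinitely.

\begin{qu}
Is there a finitely presented permutation stable group which is not Hilbert--Schmidt stable? Is permutation stability a commensurability invariant among finitely presented groups?
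\end{qu}

We have not addressed the converse of Theorem \ref{MainHS} within the class of amenable groups. Nor does our argument give a Hilbert--Schmidt analogue of Theorem \ref{MainProd}, since multiplying by an abelian group preserves Hilbert--Schmidt stability \cite{HadShu}. A counterexample there would need a different kind of finite extension.

\begin{qu}
\begin{itemize}
\item[(i)] Is every finitely generated amenable Hilbert--Schmidt stable group permutation stable?
\item[(ii)] If an amenable group has a Hilbert--Schmidt stable subgroup of finite index, must it be Hilbert--Schmidt stable?
\end{itemize}
\end{qu}

\end{document}
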